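\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Boo}{\{0,1\}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\NC}{\mathsf{NC}}

\title{Hardness of Learning Shallow Generative Models\\ with Seven Neurons per Output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning the distribution of $F(g)$ from samples, where $g$ is a hidden standard Gaussian vector and $F$ is a network with one hidden layer. Assuming pseudorandom functions in $\NC^1$, we show that no polynomial-time algorithm learns a sampler for this distribution, even if every output coordinate uses only seven neurons. This holds for the ReLU, for the square, and more generally for any efficiently computable activation that is continuous, piecewise smooth and not affine. We also prove an unconditional statistical query lower bound of $2^{d^{\Omega(1)}}$, where $d$ is the dimension.

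For the square activation, this shows that homogeneous quadratic transformations of Gaussians are hard to learn in the worst case. Chen, Li, Li and Zhang gave an algorithm for smoothed instances of this problem and left the worst case unresolved. For the ReLU, it strengthens a theorem of Chen, Li and Li, which needs $O(\log d/\log\log d)$ neurons per output and gives a quasipolynomial bound against statistical query algorithms.

Both results come from one construction, in which a sample of the network carries a labelled example $(x,f(x))$ of a logarithmic-depth circuit $f$ and essentially nothing else. The symmetry of the Gaussian hides the instructions of a branching program for $f$, and seed-dependent noise erases the instructions that $x$ does not select.
\end{abstract}

\section{Introduction}

This paper is about distributions obtained by passing Gaussian noise through a network with a single hidden layer, and about the cost of learning them. We first fix the model and the learning task.

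\paragraph{Shallow generators.} Fix an activation $\sigma:\R\to\R$. A \emph{$\sigma$-network with $s$ neurons per output} is a map $F:\R^r\to\R^d$ with coordinates
\[
F_j(g)=\sum_{k=1}^{s} c_{jk}\,\sigma\big(\langle \mathbf a_{jk},g\rangle+\theta_{jk}\big).
\]
Its \emph{weights} are the numbers $c_{jk}$, the entries of the vectors $\mathbf a_{jk}$, and the biases $\theta_{jk}$. It generates the distribution of $F(g)$ for a \emph{seed} $g\sim N(0,I_r)$. We write $\cG_\sigma(d)$ for the class of distributions on $\R^d$ generated with $s\le 7$, $r\le d$, and all weights at most $d$ in absolute value.

\paragraph{Learning a sampler.} A learner receives independent samples from an unknown $\cD\in\cG_\sigma(d)$, without their seeds. It must output a \emph{sampler}, that is, a Boolean circuit that maps random bits to a rational vector. The sampler need not be a $\sigma$-network, so this covers any generative model that can be run efficiently.

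We use a weak notion of success. A distribution $\widehat\cD$ is \emph{$\gamma$-close} to $\cD$ if there is a coupling of $Y\sim\cD$ and $\widehat Y\sim\widehat\cD$ with
\[
\Pr\big[\|Y-\widehat Y\|_\infty\le 1\big]\ge\gamma .
\]
This holds whenever the total variation distance or the Wasserstein-$1$ distance is at most $1-\gamma$. The radius $1$ is only a normalization: dividing the outputs by a polynomial turns it into an inverse polynomial.

\paragraph{Polynomial activations.} For $\sigma(z)=z^2$ and zero biases, each coordinate of $F$ is a quadratic form. Chen, Li, Li and Zhang~\cite{CLLZ} asked when such \emph{polynomial transformations} can be learned efficiently. They gave a polynomial-time algorithm for randomly perturbed quadratic transformations with $r=\widetilde O(\sqrt d)$, and another for perturbed low-rank transformations of odd degree. In the worst case, they showed that recovering the \emph{parameters} can take exponentially many samples. That bound does not prevent one from learning the distribution. They pointed to hardness results for deeper ReLU networks~\cite{CLLM} as an indication that some assumption beyond the worst case is needed.

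\paragraph{ReLU activations.} With a single neuron per output and nonnegative biases, Wu, Dimakis and Sanghavi~\cite{WDS} gave an efficient learner. Cryptographic lower bounds for supervised learning use networks of polynomial size, with two hidden layers~\cite{DV,CGKM} or with one hidden layer and label noise~\cite{LZZ}. Chen, Li and Li~\cite{CLL} asked whether \emph{small} one-hidden-layer generators can be learned. They proved that statistical query algorithms need $d^{\Omega(\log d/\log\log d)}$ queries (or correspondingly small tolerance) when each output has $O(\log d/\log\log d)$ neurons. Their result says nothing about constant size or about algorithms outside this model.

\subsection{Motivation for Our Work}

If $\sigma$ is affine, every member of $\cG_\sigma(d)$ is Gaussian and is easy to learn. The models above are the first step beyond this case, so they are the natural place to ask where efficient learning stops.

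There is also a technical reason to look at them. The lower bound of~\cite{CLL}, like the cryptographic lower bounds for Gaussian mixtures~\cite{BRST,GVV}, hides one direction in which the distribution matches many moments of a Gaussian. This takes a growing number of pieces or components. It is also unavailable for quadratics, since a quadratic polynomial in a Gaussian vector has zero fourth cumulant only when it is affine. A different source of hardness is needed.

\subsection{Our Main Results}

Our results hold for every \emph{admissible} activation (Definition~\ref{def:adm}). This includes the ReLU, the leaky ReLU, the square, the sigmoid, $\tanh$ and the GELU. Up to a mild computability condition, it includes every continuous, piecewise $C^3$ function that is not affine.

\begin{theorem}[Cryptographic hardness]\label{thm:crypto}
Assume that there are pseudorandom functions in $\NC^1$. Let $\sigma$ be admissible and let $c>0$ be a constant. No polynomial-time algorithm has the following guarantee for all large $d$: given samples from any $\cD\in\cG_\sigma(d)$, it outputs with probability at least $d^{-c}$ a sampler that is $d^{-c}$-close to $\cD$.
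\end{theorem}

The assumption follows from the decisional Diffie--Hellman assumption, from the hardness of factoring~\cite{NR}, or from ring-LWE with superpolynomial modulus~\cite{BPR}. In the statistical query model we need no assumption, and the hypothesis may be represented in any way.

\begin{theorem}[Statistical query lower bound]\label{thm:sq}
For every admissible $\sigma$ there is a $c>0$ such that the following holds for all large $d$. No algorithm making at most $2^{d^c}$ statistical queries of tolerance $2^{-d^c}$ outputs, for every $\cD\in\cG_\sigma(d)$ and with probability at least $1/2$, a distribution that is $0.9$-close to $\cD$.
\end{theorem}

For polynomial activations, the hard instances can be taken to be homogeneous and of constant rank, as in the model of~\cite{CLLZ}.

\begin{corollary}[Polynomial transformations]\label{cor:poly}
Both lower bounds hold for maps $\R^r\to\R^d$ whose coordinates are quadratic forms of rank at most $7$ with polynomially bounded coefficients. For each fixed $\omega\ge3$, they hold for maps whose coordinates are linear combinations of at most $7(\omega+1)$ $\omega$-th powers of linear forms. In both cases one may require $r\le d^{\epsilon}$ for any fixed $\epsilon>0$.
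\end{corollary}

So, under the assumption of Theorem~\ref{thm:crypto}, the algorithms of~\cite{CLLZ} cannot be extended to the worst case, even if improper hypotheses are allowed. The obstacle is computational: our hard distributions come from a family of size $2^{\poly(d)}$, and can be learned from polynomially many samples given unlimited time.

Our results do not address smoothed instances, or networks with between two and six neurons per output. Unlike~\cite{CLL}, we also do not claim that the hard distributions look like the standard Gaussian.

\subsection{Proof Overview}

Kearns et al.~\cite{KMRRSS} showed that one cannot learn a sampler for the pair $(x,f(x))$ when $f$ is pseudorandom. (See~\cite{RV} for recent hardness results on learning samplers for Ising models.) We build a network whose output can be decoded to such a pair, and can also be simulated from the pair alone. In the language of~\cite{IK,AIK}, the network is a randomized encoding of $(x,f(x))$. We describe it for $\sigma(z)=z^2$.

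\paragraph{\underline{First step: hiding a product}} By Barrington's theorem~\cite{Bar}, $f(x)$ is determined by a product of $5\times5$ permutation matrices, each chosen from a pair according to one bit of $x$. Place an independent $5\times5$ Gaussian matrix $G_v$ at each vertex of a graph. For an edge $(v,v')$ with label $\pi$, output $G_v^\top\pi G_{v'}$, and for each vertex output $G_v^\top G_v$. These outputs are quadratic, and they determine the trace of the product of the labels around any cycle. On the other hand, permuting the rows of each $G_v$ does not change its distribution. This hides the individual labels, exactly as in Kilian's randomization of branching programs~\cite{Kil}.

\paragraph{\underline{Second step: selecting by noise}} The labels must depend on the random input $x$, but we cannot multiply by a bit of $x$ without raising the degree. Instead we include both choices as parallel routes and destroy the wrong one. To each output on a route we add a large multiple of $\tau\rho$. Here $\rho$ is a fresh Gaussian, and $\tau$ is a linear form in Gaussians that also determine $x$. The route is readable when $\tau$ is tiny. Otherwise each of its edges is erased with probability $1/2$, so a long route is cut except with exponentially small probability. The view of noise as random erasure is familiar from leakage-resilient cryptography~\cite{DDF}.

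\paragraph{\underline{Third step: making the selection reliable}} With inverse-polynomial probability, the forms $\tau$ of both choices are tiny at once. A learner with enough samples would see this happen and would learn about the program. We therefore let each bit of $x$ be the majority of many independent votes, and we connect the routes in a network that conducts only when there is a clear majority. Both choices can then conduct only if many votes fail together.

\medskip
For a general activation, two neurons replace the product $\tau\rho$. The entries of $G_v^\top\pi G_{v'}$ are recovered from several outputs with five neurons each, one neuron per row. The row symmetry remains exact.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\TV$ for total variation distance, and $\|\cdot\|$ for the Euclidean or operator norm. Permutations in $S_5$ are identified with permutation matrices, and $\kappa$ is a fixed $5$-cycle. Thus $\operatorname{tr}\kappa^0=5$ and $\operatorname{tr}\kappa^1=0$. Constants and exponents hidden by $O(\cdot)$ and $\poly(\cdot)$ may depend on $\sigma$ and on the depth constant $C$ below.

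\subsection{Basic Definitions and Tools}

\begin{definition}[Admissible activations]\label{def:adm}
A measurable function $\sigma:\R\to\R$ is \emph{admissible} if there is an interval $I=[\theta-a,\theta+a]$, with $a>0$, on which one of the following holds.
\begin{itemize}
\item \emph{Smooth case:} $\sigma$ is $C^3$ on $I$, and $\sigma''$ has no zero in $I$.
\item \emph{Kink case:} $\sigma(\theta+z)=\beta_0+\beta_1z+\beta_2|z|$ for $|z|\le a$, where $\beta_2\ne0$.
\end{itemize}
We also require that $\theta$, and the values of $\sigma$ on $I$, can be computed to $b$ bits in time $\poly(b)$.
\end{definition}

A continuous, piecewise $C^3$ function that is not affine falls into one of these cases. Either its second derivative is nonzero inside some piece, or it is piecewise affine and has a kink. We fix $\sigma$ and $I$, and put $B=5\max_I|\sigma|$.

\paragraph{Cryptographic and statistical notions.} A \emph{pseudorandom function family in $\NC^1$} is a keyed family of functions $f:\Boo^n\to\Boo$ with two properties. Each member has a fan-in-two circuit of depth at most $C\log n$, for a constant $C$. No polynomial-time oracle algorithm distinguishes a random member from a uniformly random function with non-negligible advantage. A \emph{statistical query} of tolerance $\zeta$ specifies $\phi:\R^d\to[-1,1]$ and receives any number within $\zeta$ of $\E_{\cD}\,\phi$.

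\begin{remark}[Precision]
A polynomial-time learner reads each coordinate after unbiased random rounding to a multiple of $2^{-b}$, for a polynomial $b$ of its choice. Moving a coordinate by $\zeta$ changes the law of its rounding by at most $2^b\zeta$. Except with exponentially small probability, our simulator evaluates $\sigma$ only on $I$, where it is Lipschitz. It can therefore be run with polynomially many bits at the cost of an exponentially small error. We describe it in exact arithmetic.
\end{remark}

\paragraph{Branching programs and threshold networks.} We use two classical results.

\begin{theorem}[Barrington~\cite{Bar}]\label{thm:bar}
Let $f:\Boo^n\to\Boo$ have a fan-in-two circuit of depth at most $\Delta$, and let $T=n4^\Delta$. For $t\in[T]$, let $i(t)\in[n]$ be congruent to $t$ modulo $n$. There are $\pi_{t,0},\pi_{t,1}\in S_5$ such that, for every $x\in\Boo^n$,
\[
\pi_{1,x_{i(1)}}\,\pi_{2,x_{i(2)}}\cdots\pi_{T,x_{i(T)}}=\kappa^{f(x)}.
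\]
\end{theorem}

The usual statement has length at most $4^\Delta$. The form above follows by padding with identity instructions, and its order of reading the variables does not depend on $f$.

\begin{fact}[Threshold networks~\cite{AKS}]\label{fact:aks}
Given $1\le h\le M$, one can construct in time $\poly(M)$ a directed acyclic graph with a source and a sink, whose edges (\emph{contacts}) carry indices from $[M]$, with the following property for every $J\subseteq[M]$. If $|J|\ge h$, the contacts with indices in $J$ contain a directed path from the source to the sink. If $|J|<h$, they do not connect the source to the sink, even when directions are ignored.
\end{fact}

Indeed, the sorting network of~\cite{AKS} gives a polynomial-size monotone formula for each threshold function. Replace its AND gates by series connections and its OR gates by parallel connections.

\section{Lower Bounds for Learning}\label{sec:lower}

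All our results follow from the next theorem, which is unconditional. We state it here, derive the lower bounds from it, and prove it in Section~\ref{sec:enc}.

\begin{theorem}[Encoding a circuit]\label{thm:enc}
Fix an admissible $\sigma$ and a constant $C\ge1$. For all large $n$, there are a dimension $d_0=\poly(n)$, a randomized algorithm $\Sim$ and a deterministic algorithm $\Dec$, both running in time $\poly(n)$, with the following property. For every $f:\Boo^n\to\Boo$ of depth at most $C\log n$, there is a $\sigma$-network $F_f$ generating a distribution $\cD_f\in\cG_\sigma(d_0)$ such that:
\begin{enumerate}
\item (Simulation) For uniform $x\in\Boo^n$, the law of $\Sim(x,f(x))$ is within total variation distance $2^{-n}$ of $\cD_f$.
\item (Decoding) There is a function $X(g)$ of the seed, uniformly distributed on $\Boo^n$, such that with probability $1-O(1/n)$ over $g$,
\[
\Dec(\widetilde Y)=\big(X(g),f(X(g))\big)\quad\text{for all $\widetilde Y$ with }\|\widetilde Y-F_f(g)\|_\infty\le1 .
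\]
\end{enumerate}
The algorithms $\Sim$ and $\Dec$ do not depend on $f$. In the smooth case, every bias of $F_f$ equals $\theta$.
\end{theorem}

Repeating output coordinates preserves both conclusions, so we may increase $d_0$ freely. The next two proofs use only that decoding succeeds with probability at least $0.99$.

\subsection{Cryptographic Hardness (Proof of Theorem~\ref{thm:crypto})}

Suppose that such a learner exists. Apply Theorem~\ref{thm:enc} with the depth constant of the pseudorandom family. Put $d=nd_0$ and $\gamma=d^{-c}$, and note that the product distribution $\cD_f^{\otimes n}$ lies in $\cG_\sigma(d)$. Given an oracle $O:\Boo^n\to\Boo$, our distinguisher proceeds as follows.
\begin{enumerate}
\item Run the learner. Form each of its samples from $n$ independent blocks $\Sim(x,O(x))$ with $x$ uniform. Let $Q$ be the set of points queried.
\item Draw $\widehat Y$ from the resulting sampler. Apply $\Dec$ to its $n$ blocks to get $(x_1,y_1),\dots,(x_n,y_n)$.
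\item Accept if at least $3n/4$ indices $j$ satisfy both $x_j\notin Q\cup\{x_1,\dots,x_{j-1}\}$ and $O(x_j)=y_j$.
\end{enumerate}

Suppose first that $O$ is a uniformly random function. Each index is counted with probability at most $1/2$, conditioned on all earlier oracle answers. By Hoeffding's inequality, the distinguisher accepts with probability at most $e^{-n/8}$.

Now suppose that $O=f$ belongs to the family. By the simulation property, the learner's input is within distance $2^{-\Omega(n)}$ of independent samples from $\cD_f^{\otimes n}$. So its sampler is $\gamma$-close to $\cD_f^{\otimes n}$ with probability at least $\gamma-2^{-\Omega(n)}$. Fix such a sampler, together with $Q$. Couple $\widehat Y$ with independent seeds $g_1,\dots,g_n$ so that, with probability at least $\gamma$, every block $j$ of $\widehat Y$ is within $\ell_\infty$-distance $1$ of $F_f(g_j)$.

The points $X(g_j)$ are independent and uniform, so they are distinct and lie outside $Q$ except with probability $2^{-\Omega(n)}$. By Hoeffding's inequality, at least $3n/4$ of the seeds have the decoding property, again except with probability $2^{-\Omega(n)}$. When all these events occur, the distinguisher accepts. Its acceptance probability is therefore at least $(\gamma-2^{-\Omega(n)})^2\ge1/\poly(n)$. This contradicts pseudorandomness. \qed

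\subsection{Statistical Queries (Proof of Theorem~\ref{thm:sq})}

We adapt the standard argument for parities~\cite{BFJKMR}. For $U\subseteq[n]$, the parity $f_U(x)=\bigoplus_{i\in U}x_i$ has depth $O(\log n)$. Choose $n=d^{\Omega(1)}$ so that all the distributions $\cD_{f_U}$ can be taken in $\cG_\sigma(d)$. It suffices to consider $2^{n/4}$ queries of tolerance $\zeta=2^{-n/4}$.

Given a query $\phi$, write
\[
\E\,\phi(\Sim(x,y))=\psi_0(x)+(-1)^y\psi_1(x),\qquad |\psi_1|\le1 .
\]
By the simulation property, the expectation of $\phi$ under $\cD_{f_U}$ is within $2^{1-n}$ of $\E\psi_0+\widehat{\psi_1}(U)$, where $\widehat{\psi_1}(U)$ is the Fourier coefficient. By Parseval's identity, $\E\psi_0$ is a legal answer for all but at most $4/\zeta^2$ sets $U$. Let the oracle give this answer whenever it is legal. Once the algorithm's randomness is fixed, it outputs one and the same hypothesis $\widehat\cD$ for all but at most $4\cdot2^{3n/4}$ sets $U$.

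If $\widehat\cD$ is $0.9$-close to $\cD_{f_U}$, then $\Dec(\widehat\cD)$ is within total variation distance $0.11$ of the law of $(x,f_U(x))$. These laws are at distance $1/2$ from one another, so this happens for at most one $U$. For uniform $U$, the algorithm thus succeeds with probability $2^{-\Omega(n)}$. \qed

\subsection{Polynomial Transformations (Proof of Corollary~\ref{cor:poly})}

Take $\sigma(z)=z^2$ and $\theta=0$. All biases of $F_f$ vanish, so each coordinate is a quadratic form of rank at most $7$.

For $\omega\ge3$, add a seed coordinate $g_0$ and consider the map
\[
(g_0,g)\longmapsto Z\cdot\big(g_0^{\omega},\;g_0^{\omega-2}F_f(g)\big),
\]
where $Z=\poly(n)$ is large. For a linear form $\ell$, the polynomial $g_0^{\omega-2}\ell^2$ is a fixed linear combination of $(g_0+j\ell)^\omega$, $0\le j\le\omega$. This gives the stated rank.

The simulator extends by drawing $g_0$. With probability at least $0.999-o(1)$, we have $10^{-3}\le|g_0|\le10$ and $\|F_f(g)\|_\infty\le\poly(n)$. In this case, for $Z$ large enough, any vector within distance $1$ of the output determines $g_0^{\omega-2}$ accurately enough to recover $F_f(g)$ within distance $1$. So decoding succeeds with probability at least $0.99$, and both proofs above apply. Finally, repeating output coordinates makes $r\le d^\epsilon$. \qed

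\section{Encoding a Circuit in a Shallow Generator}\label{sec:enc}

We prove Theorem~\ref{thm:enc} in four steps.
\begin{itemize}
\item Step 1: We obtain two gadgets from the activation. One approximates squares, and the other produces noise that can be switched off (Section~\ref{sec:gadgets}).
\item Step 2: We assemble the network (Section~\ref{sec:network}).
\item Step 3: We describe and analyze the decoder (Section~\ref{sec:decoder}).
\item Step 4: We describe and analyze the simulator (Section~\ref{sec:simulator}).
\end{itemize}

\subsection{Two Gadgets}\label{sec:gadgets}

The parameters in the next two lemmas can be computed in time polynomial in the stated bounds.

\begin{lemma}[Approximating squares]\label{lem:square}
For $T\ge1$ and $0<\eta<1$, there are affine functions $\ell_1,\dots,\ell_P$ mapping $[-2T,2T]$ into $I$, and numbers $c_0,\dots,c_P$, such that
\[
\Big|c_0+\sum_{k=1}^Pc_k\,\sigma(\ell_k(z))-z^2\Big|\le\eta\qquad\text{for }|z|\le2T .
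\]
Both $P$ and $\sum_k|c_k|$ are at most $\poly(T/\eta)$. In the smooth case, $\ell_k(0)=\theta$ for all $k$.
\end{lemma}

\begin{proof}
Put $H(y)=\sigma(\theta+y)+\sigma(\theta-y)-2\sigma(\theta)$. In the smooth case, Taylor's theorem gives
\[
\frac{H(\lambda z)}{\lambda^2\sigma''(\theta)}=z^2+O(\lambda T^3).
\]
Take $\lambda$ to be a small constant multiple of $\eta/T^3$.

In the kink case, take $\lambda=a/(4T)$. Then $|z-s|=H(\lambda(z-s))/(2\beta_2\lambda)$ for $z,s\in[-2T,2T]$. Now use
\[
\int_{-2T}^{2T}|z-s|\,ds=z^2+4T^2,
\]
and replace the integral by a Riemann sum with $O(T^2/\eta)$ terms. In both cases we leave a factor of two in the error, which allows the $c_k$ to be rounded to rationals.
\end{proof}

We say that a measure $\mu$ \emph{dominates} $\nu$ if $\mu-\nu$ is a nonnegative measure.

\begin{lemma}[Switchable noise]\label{lem:gate}
For $T\ge1$ and $0<\delta,\varepsilon<1$, there are positive numbers $\Lambda,\lambda,\mu,A\le\poly(T/(\delta\varepsilon))$ such that
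\[
m(\tau,\rho)=\Lambda\big(\sigma(\theta+\lambda\rho+\mu\tau)-\sigma(\theta+\lambda\rho-\mu\tau)\big)
\]
has the following properties.
\begin{enumerate}
\item If $|\tau|,|\rho|\le T$, then both arguments of $\sigma$ lie in $I$, and $|m(\tau,\rho)|\le A|\tau|$.
\item Let $\delta\le|\tau|\le T$ and $\rho\sim N(0,1)$. There is a measure $\nu_\tau$, of mass at least $1-\varepsilon-\Pr[|\rho|>T]$, that is dominated by the law of $z+m(\tau,\rho)$ for every $z\in[-B,B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta\le|\tau|\le T$, and let $m',m''$ denote derivatives in $\rho$ on $[-T,T]$. We first arrange that
\begin{equation}\label{eq:deriv}
|m'|\ge V:=6B/\varepsilon\qquad\text{and}\qquad|m''|\le|m'| .
\end{equation}
In the smooth case, take $\lambda=\mu=c/T$, where the constant $c\le a/2$ satisfies $c\max_I|\sigma'''|\le\min_I|\sigma''|$. By the mean value theorem,
\[
|m'|\ge2\Lambda\lambda\mu|\tau|\min_I|\sigma''|,\qquad|m''|\le2\Lambda\lambda^2\mu|\tau|\max_I|\sigma'''| .
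\]
In the kink case, take $\mu=a/(2T)$ and $\lambda=\mu\delta/T$. Then $|\lambda\rho|\le|\mu\tau|$, and so
\[
m(\tau,\rho)=2\Lambda\big(\beta_1\mu\tau+\beta_2\lambda\rho\operatorname{sgn}\tau\big).
\]
In either case, a polynomially large $\Lambda$ gives~\eqref{eq:deriv} for all such $\tau$. Item 1 holds because $(\lambda+\mu)T\le a$ and $\sigma$ is Lipschitz on $I$.

For item 2, let $\varphi$ be the Gaussian density. By~\eqref{eq:deriv}, $m$ is strictly monotone in $\rho$ on $[-T,T]$. The event $|\rho|\le T$ therefore contributes to the law of $m(\tau,\rho)$ the density $p$ given by $p(m(\tau,\rho))=\varphi(\rho)/|m'|$, with $p=0$ elsewhere. Including its two jumps, the function $p$ has variation at most
\[
\frac1V\Big(2\varphi(T)+\int|\varphi'|+\int\varphi\Big)\le\frac3V .
\]
Let $\nu_\tau$ have density $p_*(y)=\inf_{|z|\le B}p(y-z)$. It is dominated as required. Moreover, $p(y)-p_*(y)$ is at most the variation of $p$ on $[y-B,y+B]$. Integrating over $y$ gives $\int(p-p_*)\le2B\cdot3/V=\varepsilon$.
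\end{proof}

\subsection{The Network}\label{sec:network}

Apply Theorem~\ref{thm:bar} to $f$ with $\Delta=\lceil C\log n\rceil$. This gives a length $T=\poly(n)$, with $T\ge4n$, and instructions $\pi_{t,b}$.

\paragraph{\underline{Parameters}} We choose the parameters in the following order.
\begin{enumerate}
\item Let $M=2T^6+1$, $h=T^6+T+1$ and $\delta=1/(T^2M)$. Let $S$ be the number of contacts in the threshold network of Fact~\ref{fact:aks} for $h$ and $M$.
\item Let $N=T(ST+1)$, $W=50NT$ and $\eta=c_*/(NW^2)$, where $c_*>0$ is a small absolute constant.
\item Apply Lemma~\ref{lem:square} with error $\eta$ to get $P,\ell_k,c_k$. Let $L=1+\sum_k|c_k|$.
\item Apply Lemma~\ref{lem:gate} with $\varepsilon=1/(100P)$ to get $m$ and $A$. Let $K=\lceil4TAL/\eta\rceil$.
\item Apply Lemma~\ref{lem:square} with error $\eta'=\delta^2/(100K)$ to get $P',\ell'_k,c'_k$. Let $L'=1+\sum_k|c'_k|$.
\item Let $\eta_0=\min\{\eta/L,\ \eta'/L'\}$.
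\end{enumerate}
The numbers $M,S,N,W,P,L,A,K,P',L'$ and $1/\eta_0$ are all at most $\poly(T)$.

\paragraph{\underline{Votes}} For each $i\in[n]$ and $l\in[M]$, the seed has two coordinates $u=u_{i,l}$ and $w=w_{i,l}$. The \emph{vote} $\xi_{i,l}$ is $0$ if $uw>0$, and $1$ otherwise. The vote is \emph{weak} if $\min\{|u|,|w|\}<\delta$, which has probability at most $2\delta$. Let $X_i$ be the majority of $\xi_{i,1},\dots,\xi_{i,M}$. Since $M$ is odd, $X=(X_1,\dots,X_n)$ is uniform on $\Boo^n$.

For $b\in\Boo$ and $\alpha\in\{0,1/K,\dots,1\}$, define the linear form
\[
\tau_{i,l,b,\alpha}=\alpha u-(-1)^b(1-\alpha)w .
\]
With $\alpha^*_{i,l}=|w|/(|u|+|w|)$, we have
\begin{equation}\label{eq:tau}
|\tau_{i,l,b,\alpha}|=
\begin{cases}
(|u|+|w|)\,|\alpha-\alpha^*_{i,l}|&\text{if }\xi_{i,l}=b,\\
\alpha|u|+(1-\alpha)|w|&\text{if }\xi_{i,l}\ne b.
\end{cases}
\end{equation}
So the form is tiny for some $\alpha$ when the vote is $b$. It is at least $\delta$ in absolute value for every $\alpha$ when the vote is not $b$ and is not weak.

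\paragraph{\underline{The graph}} We build a directed graph whose edges we call \emph{links}. Each link $e$ has a label $\pi_e\in S_5$ and a linear form $\tau_e$. Start with vertices $o_0,\dots,o_{T-1}$, and put $o_T=o_0$. For each $t\in[T]$ and $b\in\Boo$, do the following.
\begin{itemize}
\item Add a copy of the threshold network with source $o_{t-1}$ and a new sink $o_{t,b}$. We call it \emph{branch $(t,b)$}.
\item Replace each contact of this copy by $K+1$ internally disjoint directed paths, called \emph{wires}, one for each $\alpha$. Each wire has $T$ links. If the contact has index $l$, the links of wire $\alpha$ have the identity label and the form $\tau_{i(t),l,b,\alpha}$.
\item Add an \emph{instruction link} from $o_{t,b}$ to $o_t$, with label $\pi_{t,b}$ and form $0$.
\end{itemize}
Finally, add a loop at every vertex, with the identity label and form $0$. Only the labels of the instruction links depend on $f$.

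\paragraph{\underline{The outputs}} For each vertex $v$, the seed contains a $5\times5$ matrix $G_v$. For $5\times5$ matrices $G,G'$, define a vector $\Phi(G,G')\in\R^{25P}$ by
\[
\Phi(G,G')_{p,q,k}=\sum_{j=1}^5\sigma\big(\ell_k(G_{jp}+G'_{jq})\big),\qquad p,q\in[5],\ k\in[P].
\]
The \emph{signal} of a link $e=(v,v')$ is $\Phi(G_v,\pi_eG_{v'})$. The outputs of this link are
\begin{equation}\label{eq:out}
Y_{e,p,q,k}=\Phi(G_v,\pi_eG_{v'})_{p,q,k}+m(\tau_e,\rho_{e,p,q,k}),
\end{equation}
where each $\rho_{e,p,q,k}$ is a seed coordinate that is used nowhere else. In addition, each vote has the outputs $\sigma(\ell'_k(z))$ for $k\in[P']$ and $z\in\{u,w,u+w\}$.

The network $F_f$ consists of all these outputs, multiplied by $2/\eta_0$. Each output uses at most $5+2=7$ neurons, and in the smooth case every bias is $\theta$. The seed length, the number of outputs and the weights are at most $\poly(T)$. After repeating coordinates, the generated distribution lies in $\cG_\sigma(d_0)$ for some $d_0=\poly(n)$.

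\subsection{The Decoder and its Analysis}\label{sec:decoder}

The decoder rounds its input to integers and divides by $2/\eta_0$. If the input is within distance $1$ of $F_f(g)$, the decoder now knows each unscaled output within $\eta_0$. If any of the steps below cannot be carried out, it returns a default value.

\paragraph{\underline{The good event}} Consider the following three conditions on the seed.
\begin{enumerate}
\item[(a)] Every seed coordinate has absolute value at most $T$.
\item[(b)] No vote is weak.
\item[(c)] For every $i$, at least $h$ of the votes $\xi_{i,l}$ equal $X_i$.
\end{enumerate}
Condition (a) fails with probability at most $\poly(T)e^{-T^2/2}$, and (b) fails with probability at most $2\delta nM\le2/T$. For a given $i$, condition (c) excludes $2T$ values of the number of ones, each of probability at most $M^{-1/2}\le T^{-3}$. So (c) fails with probability at most $2/T$.

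Suppose that (b) and (c) hold. For each $t$, take the first directed source-to-sink path of contacts in branch $(t,X_{i(t)})$, in a fixed efficient search order, all of whose votes equal $X_{i(t)}$. It exists by (c). On a contact of this path with index $l$, call wire $\alpha$ a \emph{candidate} if $|\alpha-\alpha^*_{i(t),l}|\le2/K$. Each contact has at most five candidates. The candidate wires and the instruction links of these branches thus contain at most $5N$ vertices in total. Our last condition is:
\begin{enumerate}
\item[(d)] $G_v$ is invertible and $\|G_v^{-1}\|\le W$ at each of these vertices.
\end{enumerate}
For a $5\times5$ Gaussian matrix $G$, the squared Frobenius norm of $G^{-1}$ is $\sum_p\mathrm{dist}_p^{-2}$, where $\mathrm{dist}_p$ is the distance of column $p$ from the span of the others. Each $\mathrm{dist}_p$ is the absolute value of a standard Gaussian. Hence
\[
\Pr\big[\|G^{-1}\|>W\big]\le5\cdot0.8\cdot\sqrt5/W\le9/W .
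\]
The vertices in (d) are determined by the coordinates $u_{i,l},w_{i,l}$, which are independent of the matrices $G_v$. So (d) fails with probability at most $45N/W\le1/T$. Altogether, (a)--(d) hold with probability $1-O(1/T)$, and we assume them from now on.

\paragraph{\underline{Reading the votes}} For each vote, the coefficients $c'_k$ give $u^2$, $w^2$ and $(u+w)^2$ within $\eta'+L'\eta_0\le2\eta'$. This gives $uw$ within $3\eta'<\delta^2\le|uw|$. The decoder thus learns every vote, and hence $X$ and the paths of contacts chosen above.

It also learns $|u|$ and $|w|$ with relative error at most $2\eta'/\delta^2=1/(50K)$, and so it learns $\alpha^*_{i,l}$ within $1/(10K)$. On each chosen contact it picks a wire whose $\alpha$ is within $1/K$ of this estimate. This wire is a candidate.

These wires and the instruction links form a closed walk $e_1,\dots,e_{N'}$ from $o_0$ to $o_0$, with $N'\le N$. By Theorem~\ref{thm:bar},
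\begin{equation}\label{eq:walk}
\pi_{e_1}\pi_{e_2}\cdots\pi_{e_{N'}}=\kappa^{f(X)} .
\end{equation}

\paragraph{\underline{Reading the links}} Let $e=(v,v')$ be a link of the walk, or a loop at one of its vertices. By~\eqref{eq:tau}, $|\tau_e|\le4T/K$. By Lemma~\ref{lem:gate}, each noise term of $e$ in~\eqref{eq:out} is therefore at most $4TA/K\le\eta/L$ in absolute value. Apply the coefficients $c_k$ to the estimates of $Y_{e,p,q,1},\dots,Y_{e,p,q,P}$ and add $5c_0$. By Lemma~\ref{lem:square}, the result is within $5\eta+\eta+L\eta_0\le7\eta$ of
\[
\sum_{j=1}^5\big((G_v)_{jp}+(\pi_eG_{v'})_{jq}\big)^2 .
\]
By polarization, the loops give estimates $\widetilde R_v$ of $G_v^\top G_v$. The links of the walk then give estimates $\widetilde C_e$ of $G_v^\top\pi_eG_{v'}$. All these estimates have error $O(\eta)$. By (d), we can write
\[
\widetilde C_e=G_v^\top(\pi_e+E_1)G_{v'},\qquad\widetilde R_{v'}=G_{v'}^\top(\mathrm{Id}+E_2)G_{v'},
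\]
with $\|E_1\|,\|E_2\|=O(\eta W^2)$. Consequently,
\[
\widetilde C_e\widetilde R_{v'}^{-1}=G_v^\top(\pi_e+E_e)\,(G_{v'}^\top)^{-1},\qquad\|E_e\|=O(\eta W^2)=O(c_*/N).
\]
The decoder multiplies these matrices along the walk and takes the trace. The factors $G_v^\top$ cancel, so the result is $\operatorname{tr}\prod_j(\pi_{e_j}+E_{e_j})$. By~\eqref{eq:walk}, it differs from $\operatorname{tr}\kappa^{f(X)}$ by at most
\[
5\big((1+O(c_*/N))^N-1\big)\le1,
\]
provided $c_*$ is small enough. The decoder returns $(X,0)$ if the trace exceeds $5/2$, and $(X,1)$ otherwise. This proves the decoding property in Theorem~\ref{thm:enc}.

\subsection{The Simulator and its Analysis}\label{sec:simulator}

For $y\in\Boo$, let $F^{(y)}$ be the network built in the same way from the \emph{trivial program}, whose instructions are
\[
\pi_{t,0}=\pi_{t,1}=\mathrm{Id}\quad(t<T),\qquad\pi_{T,0}=\pi_{T,1}=\kappa^y .
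\]
On input $(x,y)$, the simulator draws a Gaussian seed. For every $i$ with $X_i\ne x_i$, it negates $w_{i,1},\dots,w_{i,M}$. This flips all the votes for $i$, and produces a Gaussian seed $g$ conditioned on $X(g)=x$. The simulator outputs $F^{(y)}(g)$.

For uniform $x$, the output of $\Sim(x,f(x))$ is therefore distributed as $F^{(f(X(g)))}(g)$ for a standard Gaussian $g$. We must compare this with $F_f(g)$.

Call the collection $(\mathbf u,\mathbf w)=(u_{i,l},w_{i,l})_{i,l}$ \emph{tame} if its entries are at most $T$ in absolute value and at most $T$ votes are weak. More than $T$ votes are weak with probability at most $(2\delta nM)^T\le2^{-T}$. So tameness fails with probability at most $\poly(T)2^{-T}$. Since $T\ge4n$, the simulation property follows, for large $n$, from the next lemma.

\begin{lemma}[Only the value of the program is visible]\label{lem:privacy}
Conditioned on any tame $(\mathbf u,\mathbf w)$, the laws of $F_f(g)$ and $F^{(f(X))}(g)$ are within total variation distance $\poly(T)2^{-T}$.
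\end{lemma}

The proof uses the following exact symmetry. Call two labellings $(\pi_e)$ and $(\pi'_e)$ \emph{equivalent on a set of links $\mathcal E$} if there are permutations $\gamma_v\in S_5$, one for each vertex, such that $\pi'_e=\gamma_v^{-1}\pi_e\gamma_{v'}$ for all $e=(v,v')\in\mathcal E$. This is an equivalence relation.

\begin{lemma}[Row symmetry]\label{lem:gauge}
If two labellings are equivalent on $\mathcal E$, then the signals of the links in $\mathcal E$ have the same joint law under both.
\end{lemma}

\begin{proof}
The families $(G_v)_v$ and $(\gamma_vG_v)_v$ have the same law. Since $\Phi$ is a sum over rows, it is unchanged when the same permutation is applied to the rows of both arguments. Hence
\[
\Phi(\gamma_vG_v,\ \pi_e\gamma_{v'}G_{v'})=\Phi(G_v,\ \gamma_v^{-1}\pi_e\gamma_{v'}G_{v'}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:privacy}]
The conditioning fixes $X$, all the forms $\tau_e$, and the outputs of the votes. In both networks, clip every coordinate of every signal to $[-B,B]$ before adding the noise. This has no effect when all entries of the matrices $G_v$ are at most $T$ in absolute value. So it changes each law by at most $\poly(T)e^{-T^2/2}$.

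\paragraph{\underline{Noise as erasure}} Call a wire of branch $(t,b)$ \emph{blocked} if the vote $\xi_{i(t),l}$ of its contact differs from $b$ and is not weak. By~\eqref{eq:tau} and tameness, each link $e$ of a blocked wire has $\delta\le|\tau_e|\le T$. Apply Lemma~\ref{lem:gate} to the $25P$ independent noise terms of this link. Whatever the clipped signal is, the law of the outputs of $e$ dominates the fixed product measure $\nu_{\tau_e}^{\otimes25P}$. For large $T$ we have $\Pr[|\rho|>T]\le\varepsilon$, so this measure has mass at least
\[
(1-2\varepsilon)^{25P}\ge1-50P\varepsilon=1/2 .
\]
We may therefore generate the outputs of $e$ by tossing a fair coin. On heads, $e$ is \emph{erased}, and its outputs are drawn from a distribution that does not depend on its signal. On tails, they are drawn from a distribution that depends only on its signal. The coins are independent of one another and of the matrices $G_v$, and this description is the same for both networks.

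Let $\mathcal E$ be the set of links that are not erased. Given the coins, the whole output is obtained from the signals on $\mathcal E$ by a random procedure that does not depend on the labels. A blocked wire has $T$ links, so with probability at least $1-\poly(T)2^{-T}$, every blocked wire has an erased link. Fix coins for which this holds. By Lemma~\ref{lem:gauge}, it remains to show that the two labellings are equivalent on $\mathcal E$.

\paragraph{\underline{Removing the unused instructions}} Fix $t$, and write $b=X_{i(t)}$ and $\bar b=1-b$. A contact of branch $(t,\bar b)$ can have a wire contained in $\mathcal E$ only if its vote equals $\bar b$ or is weak. At most $(M-1)/2$ of the votes for $i(t)$ equal $\bar b$, and at most $T$ are weak. Since $(M-1)/2+T<h$, Fact~\ref{fact:aks} shows that the surviving links of this branch do not connect $o_{t-1}$ to $o_{t,\bar b}$.

Let $U_t$ be the set of vertices connected to $o_{t,\bar b}$ by surviving links of this branch, ignoring directions. It does not contain $o_{t-1}$, so the sets $U_t$ for different $t$ are disjoint. The only link of $\mathcal E$ with exactly one end in $U_t$ is the instruction link from $o_{t,\bar b}$ to $o_t$.

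Put $\gamma_v=\pi_{t,\bar b}\,\pi_{t,b}^{-1}$ for $v\in U_t$, and $\gamma_v=\mathrm{Id}$ outside all the sets $U_t$. Links inside $U_t$ keep their identity labels. The label $\pi_{t,\bar b}$ of the instruction link becomes $\pi_{t,b}$. So, on $\mathcal E$, the labelling of $F_f$ is equivalent to the one in which \emph{both} instruction links of step $t$ carry $\chi_t:=\pi_{t,X_{i(t)}}$, for every $t$.

\paragraph{\underline{Collecting the product}} Now put $\gamma_v=(\chi_1\cdots\chi_{t-1})^{-1}$ at every vertex of the two branches of step $t$, including $o_{t-1}$. In particular, $\gamma_{o_0}=\mathrm{Id}$. Wires and loops keep their identity labels. For $t<T$, the instruction links of step $t$ get the label
\[
(\chi_1\cdots\chi_{t-1})\,\chi_t\,(\chi_1\cdots\chi_t)^{-1}=\mathrm{Id}.
\]
The instruction links of step $T$ end at $o_0$, so they get the label $\chi_1\cdots\chi_T=\kappa^{f(X)}$. This is the labelling of $F^{(f(X))}$, as required.
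\end{proof}

To summarize, the votes select one closed walk along which the noise is small, and the decoder reads $f(X)$ from that walk. The branches that are not selected are cut by erasures, after which the row symmetry removes every trace of the program except $f(X)$. This completes the proof of Theorem~\ref{thm:enc}.

\end{document}
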